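\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}\def\hE{\widehat{\mathbb E}}
\def\sH{\mathsf H}\def\sS{\mathsf S}\def\sF{\mathsf F}\def\sV{\mathsf V}
\def\sW{\mathsf W}\def\sn{\mathsf n}\def\sh{\mathsf h}\def\sv{\mathsf v}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cM{\mathcal M}\def\cL{\mathcal L}\def\cA{\mathcal A}\def\cQ{\mathcal Q}
\def\bk{\mathbf k}\def\bx{\mathbf x}\def\by{\mathbf y}\def\one{\mathbf 1}
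\def\ua{\uparrow}\def\da{\downarrow}\def\s{\sigma}\def\g{\gamma}
\def\G{\Gamma}\def\D{\Delta}\def\o{\omega}\def\la{\lambda}\def\eps{\varepsilon}
\def\te{\tilde e}\def\<{\langle}\def\>{\rangle}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}

\begin{document}

\title{Superconducting phase in the BCS model with imaginary magnetic field at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the infinite-volume limit of the reduced BCS model with an imaginary magnetic field for every negative coupling constant, every positive temperature, every value of the field and every continuous, time-reversal symmetric multi-band dispersion relation. The partition function is positive in every finite volume. The free energy density and all equal-time correlation functions converge to their mean field values. In particular, spontaneous $U(1)$-symmetry breaking (SSB) and off-diagonal long range order (ODLRO) occur if and only if the gap equation has a positive solution. Earlier derivations required weak coupling and special classes of dispersion relations. The present result also covers the phase boundary and the fields at which the free covariance is undefined. The proof rests on a path integral with non-negative weights and uses no small parameter.
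\footnote{\textit{keywords and phrases.} The BCS model, imaginary magnetic field, spontaneous symmetry breaking, off-diagonal long range order, path integral, large deviations}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory remarks}

The thermodynamics of the reduced model of Bardeen, Cooper and Schrieffer (\cite{BCS}) is well understood when the Hamiltonian is self-adjoint. Its free energy density has been derived by the approximating Hamiltonian method (\cite{BBZKT}), by large deviations (\cite{DP}) and by the Gibbs variational principle (\cite{RW}). SSB and ODLRO in the strong coupling model were proved in \cite{BP}. See \cite{HP} for a recent finite-volume estimate at zero temperature and for further references. These arguments use operator inequalities or positivity of the Gibbs state. Neither is available after a term $i\theta\sS_z$, representing an imaginary magnetic field, is added to the Hamiltonian.

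The model with this term was introduced by Kashima, who analyzed it by Grassmann integration in three papers. In \cite[Theorem 1.3]{K1} the free energy density, SSB and ODLRO are derived for nearest-neighbor hopping with a non-degenerate Fermi surface. With the inverse temperature $\beta$ and $\theta\in[0,2\pi/\beta)$, the coupling constant $U<0$ has to satisfy
\begin{align}\label{eq_old}
|U|<c_2(d)\left(1+\beta^{d+3}+(1+\beta^{-1})g_d\left(\left|\frac\theta2-\frac\pi\beta\right|\right)\right)^{-2},
\end{align}
where $g_d(x)\to\infty$ as $x\searrow0$. The right-hand side tends to zero both as $\beta\to\infty$ and as $\theta\nearrow2\pi/\beta$. In \cite{K2} the bound on $|U|$ is made largely independent of $\beta$ and $\theta$ at low temperatures, for a class of multi-band models with degenerate Fermi surface. The fields with $\cos(\beta\theta/2)=-1$ are excluded there as well. In \cite{K3} all $\beta$ and $\theta$ are allowed, provided that the dispersion relation never vanishes and $|U|$ is small in terms of its minimum modulus. The order of the resulting phase transitions is studied further in \cite{K4}. To our knowledge \cite{K1}, \cite{K2}, \cite{K3} contain the strongest known derivations of the infinite-volume limit, and each of them is a weak coupling result.

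This paper removes the restrictions on $|U|$, $\beta$, $\theta$ and the Fermi surface altogether. It also identifies the limit of every equal-time correlation function.

The starting point is that the imaginary field only acts on singly occupied one-particle levels, and that the interaction never touches such levels. The latter fact is familiar from the exact solution of the pairing model (\cite{RS}). When the trace is expanded in the interaction, the field therefore enters only through levels that take part in no scattering. The four states of such a level of energy $e$ together contribute $2\cosh(\beta e)+2\cos(\beta\theta/2)\ge0$. Thus the expansion defines a probability measure. We bound its total mass from below by matching the creation and annihilation times of independent paths, and from above by a mixture of product measures. Correlation functions are then obtained by moving operators from time zero into a short time window. A separate combinatorial estimate controls the levels near the Fermi surface, where observables become singular if $\cos(\beta\theta/2)=-1$.

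Several ingredients have precedents. Expansions of quantum spin systems in Poisson-type configurations go back to \cite{T}, \cite{AN}. Large deviations on path space were applied to self-adjoint mean field systems in \cite{CCIL}, \cite{D}. It is known in Monte Carlo studies, through a different representation, that an imaginary spin imbalance causes no sign problem for attractive contact interactions (\cite{Br}). The optimality of constant auxiliary fields, which appears in Lemma \ref{lem_single}, is in the spirit of \cite{L}. The proofs below do not depend on results of these papers.

The paper is arranged as follows. The next subsection defines the model and states the results. Section \ref{sec_formulation} sets up the path integral. Section \ref{sec_estimation} contains the bounds on its total mass, a law of large numbers and the estimate near the Fermi surface. Section \ref{sec_proof} treats the correlation functions and completes the proof. A list of notations is placed at the end.

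\subsection{The model and the main results}

Let $d,b,L\in\N$ and set $\G:=\{0,\cdots,L-1\}^d$, $\G^*:=\frac{2\pi}L\G$, $\cB:=\{1,\cdots,b\}$. We write $X=(\rho,\bx)$, $Y=(\rho',\by)$ for points of $\cB\times\Z^d$. The creation and annihilation operators $\psi^*_{X\s}$, $\psi_{X\s}$ $(\s\in\{\ua,\da\})$ act on the Fermionic Fock space over $\cB\times\G\times\{\ua,\da\}$ and are extended periodically in $\bx$. Let $E$ be a continuous map from $\R^d$ to the $b\times b$ complex matrices, $2\pi$-periodic in each variable, such that
\begin{align}\label{eq_E}
E(\bk)=E(\bk)^*=\overline{E(-\bk)},\quad(\forall\bk\in\R^d).
\end{align}
Nothing else is assumed about $E$. For $U<0$ and $\g\ge0$ define
\begin{align*}
&h(X,Y):=\frac1{L^d}\sum_{\bk\in\G^*}e^{i\<\bk,\bx-\by\>}E(\bk)(\rho,\rho'),\\
&\sH:=\sum_{X,Y,\s}h(X,Y)\psi_{X\s}^*\psi_{Y\s}+\frac U{L^d}\sum_{X,Y}\psi_{X\ua}^*\psi_{X\da}^*\psi_{Y\da}\psi_{Y\ua},\\
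&\sS_z:=\frac12\sum_X(\psi_{X\ua}^*\psi_{X\ua}-\psi_{X\da}^*\psi_{X\da}),\qquad
\sF:=\g\sum_X(\psi_{X\ua}^*\psi_{X\da}^*+\psi_{X\da}\psi_{X\ua}),
\end{align*}
where $X,Y$ run over $\cB\times\G$. The model of \cite{K1} is the case
\begin{align}\label{eq_nn}
b=1,\quad E(\bk)=\pm2\sum_{j=1}^d\cos k_j-\mu,\quad|\mu|<2d.
\end{align}
The models of \cite{K2}, \cite{K3} are included after a linear change of coordinates. For $\beta>0$, $\theta\in\R$ we study
$$
\<\cO\>_{L,\g}:=\frac{\Tr(e^{-\beta(\sH+i\theta\sS_z+\sF)}\cO)}{\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}}.
$$

Set $g:=b|U|$ and $c:=\cos(\beta\theta/2)$. For a function $f$ on $\R$ let
$$
\widehat f(X,Y):=\frac1{(2\pi)^d}\int_{[0,2\pi]^d}d\bk\,e^{i\<\bk,\bx-\by\>}f(E(\bk))(\rho,\rho').
$$
By \eqref{eq_E} this is symmetric in $X,Y$. The density of states is the probability measure $\nu$ defined by $\int fd\nu=b^{-1}(2\pi)^{-d}\int_{[0,2\pi]^d}d\bk\Tr f(E(\bk))$. For $x\ge0$, $e\in\R$ and $\cE:=\sqrt{e^2+x^2}$ set
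\begin{align*}
&G_x(e):=\frac{\sinh(\beta\cE)}{(c+\cosh(\beta\cE))\cE},\qquad G_0(0):=\frac\beta{1+c}\in(0,\infty],\\
&\cN_x^\s(e):=\frac12-\frac e2G_x(e)\mp\frac{i\sin(\beta\theta/2)}{2(c+\cosh(\beta\cE))},\\
&\Psi(x):=-\frac\beta g(x^2-2\g x)+\int d\nu(e)\log(2c+2\cosh(\beta\cE)).
\end{align*}
Here and below the upper sign belongs to $\s=\ua$ and the lower sign to $\s=\da$.

\begin{lemma}\label{lem_gap}
The function $\Psi:[0,\infty)\to[-\infty,\infty)$ has a unique maximum point $\D_\g$. We have $\D_\g=0$ if and only if $\g=0$ and $\int G_0d\nu\le2/g$. Otherwise $\D_\g$ is the unique positive solution of the gap equation
\begin{align}\label{eq_gap}
\frac2g\left(1-\frac\g x\right)=\int G_xd\nu.
\end{align}
Moreover, $\D_\g\searrow\D:=\D_0$ as $\g\searrow0$.
\end{lemma}
\begin{proof}
The function
$$
t\mapsto\frac{\sinh t}{t(c+\cosh t)}=\frac{\tanh(t/2)}t\cdot\frac{1+\cosh t}{c+\cosh t}
$$
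decreases strictly to $0$ on $(0,\infty)$. Hence $\Psi'(x)/(\beta x)=\int G_xd\nu-\frac2g(1-\frac\g x)$ is strictly decreasing in $x>0$ and tends to $-2/g$ at infinity. As $x\searrow0$ it tends to $\infty$ if $\g>0$, and to $\int G_0d\nu-2/g$ if $\g=0$. It is continuous and increasing in $\g$. Since $\Psi(x)\to\Psi(0)$ as $x\searrow0$ by monotone convergence, the claims follow.
\end{proof}

In all cases $G_{\D_\g}$ is $\nu$-integrable. If $c=-1$ and $\D_\g=0$, this forces $\nu(\{0\})=0$. So $\cN^\s_{\D_\g}$ is always defined $\nu$-almost everywhere and integrable.

A normal ordered monomial is a product of creation operators followed by a product of annihilation operators. For such a monomial $\cO$ let $\cQ_\g(\cO)$ be given by Wick's rule, that is, by the signed sum over all pairings of its factors, with the contractions
\begin{align*}
&\cQ_\g(\psi^*_{X\s}\psi_{Y\s})=\widehat{\cN^\s_{\D_\g}}(X,Y),\\
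&\cQ_\g(\psi^*_{X\ua}\psi^*_{Y\da})=\cQ_\g(\psi_{X\da}\psi_{Y\ua})=-\frac{\D_\g}2\widehat{G_{\D_\g}}(X,Y).
\end{align*}
The contractions in the second line change sign when the two factors are exchanged. All other contractions are zero.

\begin{theorem}\label{thm_main}
The following statements hold for any $U<0$, $\beta>0$, $\theta\in\R$ and $\g\ge0$.
\begin{enumerate}[(i)]
\item $\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}\in\R_{>0}$ for every $L\in\N$.
\item The free energy density converges:
\begin{align*}
&\lim_{L\to\infty}\left(-\frac1{\beta L^d}\log\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}\right)=\frac{(\D_\g-\g)^2}{|U|}\\
&\quad-\frac1{\beta(2\pi)^d}\int_{[0,2\pi]^d}d\bk\Tr\log\left(2e^{-\beta E(\bk)}\left(c+\cosh\left(\beta\sqrt{E(\bk)^2+\D_\g^2}\right)\right)\right).
\end{align*}
\item Let $\cO$ be a normal ordered monomial. If $\g>0$, or if $\cO$ contains as many creation as annihilation operators, then
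$$\lim_{L\to\infty}\<\cO\>_{L,\g}=\cQ_\g(\cO).$$
In the remaining case $\<\cO\>_{L,0}=0$.
\item (SSB) For any $X$,
$$
\lim_{\g\searrow0}\lim_{L\to\infty}\<\psi^*_{X\ua}\psi^*_{X\da}\>_{L,\g}=\lim_{\g\searrow0}\lim_{L\to\infty}\<\psi_{X\da}\psi_{X\ua}\>_{L,\g}=-\frac\D2\widehat{G_\D}(X,X).
$$
\item (ODLRO) For any $\rho,\rho'\in\cB$,
$$
\lim_{\|\bx-\by\|\to\infty}\lim_{L\to\infty}\<\psi^*_{X\ua}\psi^*_{X\da}\psi_{Y\da}\psi_{Y\ua}\>_{L,0}=\frac{\D^2}4\widehat{G_\D}(X,X)\widehat{G_\D}(Y,Y).
$$
Moreover, $\displaystyle\lim_{L\to\infty}L^{-2d}\sum_{X,Y\in\cB\times\G}\<\psi^*_{X\ua}\psi^*_{X\da}\psi_{Y\da}\psi_{Y\ua}\>_{L,0}=\D^2/U^2$.
\end{enumerate}
\end{theorem}

The number $\widehat{G_\D}(X,X)$ is positive and depends only on $\rho$. Thus SSB and ODLRO occur exactly when $\int G_0d\nu>2/g$. For $b=1$ the limits in (iv), (v) are $-\D/|U|$ and $\D^2/U^2$, by \eqref{eq_gap}. For the model of \cite{K1} we obtain the following phase diagram.

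\begin{corollary}
Assume \eqref{eq_nn} and let $U<0$ be arbitrary.
\begin{enumerate}[(i)]
\item For every $\beta>0$ there is $c_*\in(-1,\infty)$ such that SSB and ODLRO occur if and only if $\cos(\beta\theta/2)<c_*$. In particular they occur at $\theta=2\pi/\beta$.
\item As $\beta\to\infty$, $\D$ converges uniformly in $\theta$ to the positive solution $x$ of $\int d\nu(e)(e^2+x^2)^{-1/2}=2/|U|$. In particular SSB and ODLRO occur for all $\theta$ at all sufficiently low temperatures.
\end{enumerate}
\end{corollary}
\begin{proof}
The function $E$ has a zero at which its gradient does not vanish. Hence $\int|e|^{-1}d\nu=\infty$. As a function of $c\in(-1,\infty)$, the integral $\int G_0d\nu$ therefore decreases continuously and strictly from $\infty$ to $0$. This proves (i). For $x>0$ we have $G_x(e)\to(e^2+x^2)^{-1/2}$ as $\beta\to\infty$, uniformly in $e$ and $\theta$. Strict monotonicity in $x$ gives (ii).
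\end{proof}

\begin{remark}
The theorem contains \cite[Theorem 1.3 (i)--(iii)]{K1} without the condition \eqref{eq_old}. It also contains the infinite-volume limits of \cite{K2}, \cite{K3} without their conditions on $U$ and $E$. On the phase boundary \cite{K3} controls only the upper limit of the modulus of the four-point function, whereas here the limit exists. For $\theta=0$ the formula (ii) is classical.
\end{remark}

\begin{remark}
The sign of $U$ is essential. For $b=L=1$, $E=0$, $\g=0$ the partition function equals $1+2c+e^{-\beta U}$, which is negative if $U>0$ and $c=-1$. We do not study rates of convergence.
\end{remark}

\section{Formulation}\label{sec_formulation}

Set $N:=bL^d$, $K:=\sup_\bk\|E(\bk)\|+g/2$ and $\Psi_*:=\Psi(\D_\g)$. The letter $C$ denotes positive constants. They may depend on $E,U,\beta,\theta,\g$, on orders of moments and on the observable under study. They never depend on $L$ or on the auxiliary parameters $\delta,\eps,\zeta,\eta,\la$. The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.

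\subsection{Pair operators}

By \eqref{eq_E} the matrix $h$ is real symmetric. Take an orthonormal basis of Bloch eigenvectors $u_1,\cdots,u_N$ with eigenvalues $e_1,\cdots,e_N$, so that $|u_j(X)|\le L^{-d/2}$. Then $h\overline{u_j}=e_j\overline{u_j}$ as well. Convergence of Riemann sums shows that for continuous $f$
\begin{align}\label{eq_riemann}
\frac1N\sum_{j=1}^Nf(e_j)\to\int fd\nu,\qquad\sum_{j=1}^Nu_j(X)\overline{u_j(Y)}f(e_j)\to\widehat f(X,Y).
\end{align}
We call the index $j$ a \emph{level} and define
\begin{align*}
&\varphi^*_{j\ua}:=\sum_Xu_j(X)\psi^*_{X\ua},\qquad\varphi^*_{j\da}:=\sum_X\overline{u_j(X)}\psi^*_{X\da},\\
&\sn_{j\s}:=\varphi^*_{j\s}\varphi_{j\s},\qquad B_j:=\varphi_{j\ua}\varphi_{j\da}.
\end{align*}
Then $\sum_X\psi_{X\da}\psi_{X\ua}=-\sum_{j=1}^NB_j$. The Fock space is a tensor product of $N$ copies of $\C^4$, and even polynomials in $\varphi^{(*)}_{j\s}$ act on the $j$-th factor. This factor is the direct sum of the \emph{pair space} and the singly occupied space. The pair space has the basis $|-1\>$, $|1\>:=B_j^*|-1\>$, where $|-1\>$ is the empty state. Both $B_j$ and $B_j^*$ vanish on the singly occupied space.

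To absorb the field $\sF$, we add a level $0$ and the scalar $B_0=B_0^*:=N\g/g$. Set
\begin{align*}
&\cA:=\{(j,l)\in\{0,\cdots,N\}^2\ |\ j\ne l\}\cup\{(0,0)\},\qquad\sW:=\frac gN\sum_{(j,l)\in\cA}B_j^*B_l,\\
&\te_0:=0,\qquad\te_j:=e_j-\frac g{2N}\quad(j\ge1),\\
&\sh:=\sum_{j=1}^N\sh_j,\qquad\sh_j:=e_j(\sn_{j\ua}+\sn_{j\da})-\frac gNB_j^*B_j-\te_j.
\end{align*}
Then $|\te_j|\le K$ and
\begin{align}\label{eq_H}
\sH+\sF=\sh-\sW+\sum_{j=1}^Ne_j-\frac g2+\frac{N\g^2}g.
\end{align}
We have $\sh_j|\pm1\>=\pm\te_j|\pm1\>$, and $\sh_j=g/(2N)$ on the singly occupied space. The trace of $e^{-\beta\sh_j-i\beta\theta(\sn_{j\ua}-\sn_{j\da})/2}$ over the $j$-th factor is therefore
\begin{align}\label{eq_a}
a_j:=2\cosh(\beta\te_j)+2ce^{-\beta g/(2N)},\qquad\frac1{CN}\le a_j\le C.
\end{align}

\subsection{Path integral formulation}

A \emph{path} $\o$ of a level $j\ge1$ is of one of two kinds. It is either the \emph{idle} path $s\equiv0$, or a non-constant step function $s:[0,\beta]\to\{1,-1\}$ with $s(0)=s(\beta)$. The jumps of $s$ are called up flips and down flips, and $|\o|$ is their total number. Set
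$$
w_j(\o):=a_j\ \text{ if $\o$ is idle},\qquad w_j(\o):=e^{-\te_j\int_0^\beta s(t)dt}\ \text{ otherwise}.
$$
A path of the level $0$ is an arbitrary finite collection of up flips and down flips. Its weight is $w_0(\o):=B_0^{|\o|}$, with $0^0:=1$.

A \emph{link} is a triple $(j,l,t)$ with label $(j,l)\in\cA$ and time $t\in(0,\beta)$. It produces an up flip of the level $j$ and a down flip of the level $l$ at time $t$. A \emph{configuration} is a finite set of links with distinct times such that the flips of each level $j$ form a path $\o_j$. For $j\ge1$ this means that the flips alternate and are even in number. We write $s_j$ for the step function of $\o_j$ and $n$ for the number of links. The weight of a configuration is
$$
\left(\frac gN\right)^n\prod_{j=0}^Nw_j(\o_j)\ge0.
$$
Let $Z$ be the total weight, obtained by summing over $n$ and the labels and integrating over $0<t_1<\cdots<t_n<\beta$.

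\begin{lemma}\label{lem_Z}
We have $Z\ge\prod_{j=1}^Na_j>0$ and
$$
\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}=e^{-\beta(\sum_je_j-g/2+N\g^2/g)}Z.
$$
\end{lemma}
\begin{proof}
The operator $\sS_z$ commutes with $\sh$ and $\sW$. Insert \eqref{eq_H} and the absolutely convergent Dyson series
$$
e^{-\beta(\sh-\sW)}=\sum_{n\ge0}\int_{0<t_1<\cdots<t_n<\beta}dt\,e^{-(\beta-t_n)\sh}\sW e^{-(t_n-t_{n-1})\sh}\cdots\sW e^{-t_1\sh}
$$
into the trace and expand each $\sW$. For fixed labels the trace factorizes over the levels. A level without flips gives $a_j$. For a level $j\ge1$ with flips only the pair space contributes, and there $e^{-i\beta\theta\sS_z}$ acts trivially. The factor is then zero unless the flips form a path $\o_j$, in which case it is $w_j(\o_j)$. The empty configuration gives the lower bound.
\end{proof}

Let $\P$, $\E$ be the probability and the expectation obtained by dividing the weights by $Z$. Let $\|\cdot\|_m$ be the norm of $L^m(\P)$. We write $A\Rightarrow a$ if $\|A-a\|_m\to0$ as $L\to\infty$ for every $m\in\N$.

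To represent observables, we also consider configurations with $k$ additional links \emph{inserted} at time $0$ in a given order. They are weighted by the same rule, including a factor $g/N$ for each inserted link. In such a configuration $s_j(0)$ is the value before all flips. Let $\hE_k$ be $Z^{-1}$ times the weighted integral over these configurations, summed also over the inserted labels. Thus $\hE_0=\E$ and $\hE_k[1]=\<\sW^k\>_{L,\g}$.

For $j\ge1$ define random variables $\xi_j^\ua,\xi_j^\da,\xi_j^{(2)}$ as follows. If $j$ is not idle, all three equal $1_{s_j(0)=1}$. If $j$ is idle,
\begin{align}\label{eq_xi}
\xi_j^\s:=\frac{e^{-\beta\te_j}+e^{-\beta g/(2N)\mp i\beta\theta/2}}{a_j},\qquad\xi_j^{(2)}:=\frac{e^{-\beta\te_j}}{a_j}.
\end{align}
The squared modulus of the first numerator is at most $e^{-\beta\te_j}a_j$. Hence
\begin{align}\label{eq_xibound}
|\xi_j^\s|\le1+C1_{j\text{ idle}}\,a_j^{-1/2},\qquad|\xi_j^{(2)}|\le1+C1_{j\text{ idle}}\,a_j^{-1}.
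\end{align}
Let $j_i,l_i\ge0$ and $h_i\ge1$ be indices whose non-zero members are all distinct. The expansion in the proof of Lemma \ref{lem_Z} gives
\begin{align}\label{eq_obs}
\Big\<\prod_{i=1}^kB^*_{j_i}B_{l_i}\prod_{i=1}^m\sn_{h_i\s_i}\Big\>_{L,\g}=\left(\frac Ng\right)^k\hE_k\Big[1_{\text{inserted labels are }(j_i,l_i)_{i=1}^k}\prod_{i=1}^m\xi_{h_i}^{\s_i}\Big].
\end{align}
A factor $\sn_{h\ua}\sn_{h\da}$ is represented in the same way by $\xi_h^{(2)}$.

\subsection{Single-level measures}

Let $r\ge0$ be a step function on $[0,\beta)$ and let $\|r\|$ be its $L^2$-norm. Let $\Lambda_j^r$ be the measure on paths of the level $j$ with density
$$w_j(\o)\prod_{\text{flip times }t}r(t)$$
with respect to Lebesgue measure on the ordered flip times. For $j=0$ the up times and the down times are ordered separately. Let $D_j(r)$ be the total mass. Thus $D_0(r)=e^{2B_0\int r}$. For $j\ge1$, $A\ge1$ and an interval $I$, the bound $w_j\le C$ gives
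\begin{align}\label{eq_poisson}
\begin{split}
&\int A^{|\o|}d\Lambda_j^r\le Ce^{A\int r},\\
&\int A^{|\o|}1_{\text{at least two flips in }I}\,d\Lambda_j^r\le C\Big(A\int_Ir\Big)^2e^{A\int r}.
\end{split}
\end{align}
Set
$$
x(r):=\beta^{-1/2}\|r\|,\qquad\tau(r):=\frac{x(r)^2\|r-x(r)\|^2}{2(2K+x(r))^3}.
$$

\begin{lemma}\label{lem_single}
For $j\ge1$ we have $\beta\sqrt{\te_j^2+x(r)^2}\ge\tau(r)$ and
$$
D_j(r)\le2ce^{-\beta g/(2N)}+2\cosh\left(\beta\sqrt{\te_j^2+x(r)^2}-\tau(r)\right).
$$
Equality holds in the last inequality if $r$ is constant.
\end{lemma}
\begin{proof}
By the Dyson series, $D_j(r)=2ce^{-\beta g/(2N)}+\Tr T(\beta)$, where
$$
T'(t)=\begin{pmatrix}-\te_j&r(t)\\r(t)&\te_j\end{pmatrix}T(t),\qquad T(0)=I_2.
$$
This proves the claim for constant $r$. Put $x=x(r)$, $\cE=\sqrt{\te_j^2+x^2}$ and $\cE(t)=\sqrt{\te_j^2+r(t)^2}$. Since $\det T(\beta)=1$ and the operator norm of $T(\beta)$ is at most $e^{\int\cE(t)dt}$, the sum of its singular values is at most $2\cosh(\int\cE(t)dt)$. So is its trace. Finally,
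$$
2\cE\left(\beta\cE-\int_0^\beta\cE(t)dt\right)=\int_0^\beta(\cE(t)-\cE)^2dt\ge\left(\frac x{2K+x}\right)^2\|r-x\|^2,
$$
because $\cE(t)+\cE\le2K+r(t)+x$. Hence $0\le\int\cE(t)dt\le\beta\cE-\tau(r)$.
\end{proof}

\section{Estimation of the path integral}\label{sec_estimation}

\subsection{The lower bound}

\begin{lemma}\label{lem_lower}
$\liminf_{L\to\infty}N^{-1}\log Z\ge\Psi_*$.
\end{lemma}
\begin{proof}
Fix $x>0$ and a small $\zeta>0$. In this proof $C$ may depend on $x$. For $j\ge1$ restrict $\Lambda_j^x$ to paths in which any two flips are at distance more than $\zeta$ on the circle $\R/\beta\Z$. The restricted measure is invariant under rotations of this circle, and its mass is at least $D_j(x)-C\zeta$. Note that $D_j(x)\ge2\cosh(\beta x)-2>0$. Restrict $\Lambda_0^x$ to paths with exactly $\lfloor\beta xB_0\rfloor$ flips of each kind. By Stirling's formula the remaining mass is $e^{2\beta xB_0+o(N)}$. Let $\Lambda$ be the product of the $N+1$ restricted measures and $|\Lambda|$ its mass. By \eqref{eq_riemann} and Lemma \ref{lem_single},
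\begin{align}\label{eq_mass}
N^{-1}\log|\Lambda|\ge\Psi(x)+\frac{\beta x^2}g-C\zeta+o(1).
\end{align}

Under $\Lambda$ each level has equally many up and down flips. List all up flips in increasing order of time as $(j_i,t'_i)_{i=1}^n$, and all down flips as $(l_i,t_i)_{i=1}^n$. Let $\bar n$ be the mean of $n$ under $\Lambda/|\Lambda|$. Then $N/C\le\bar n\le CN$. By rotation invariance, the number of up flips in $[0,t]$ and the number of down flips in $[0,t]$ both have mean $\bar nt/\beta$. By independence their variances are at most $CN$. Chebyshev's inequality on a finite grid of times, together with monotonicity in $t$, shows that both numbers equal $\bar nt/\beta+o(N)$ uniformly in $t$, in probability. Therefore the event
$$
\mathcal G:=\{n\le2\bar n,\ \max_i|t_i-t_i'|\le\zeta\}
$$
has mass at least $|\Lambda|/2$ for large $L$.

On $\mathcal G$ move the $i$-th up flip from $t'_i$ to $t_i$ for every $i$. The separation condition ensures that $(j_i,l_i)\in\cA$ and that the order of the flips on each level $j\ge1$ is unchanged. Hence $\{(j_i,l_i,t_i)\}_{i=1}^n$ is a configuration. The product $\prod_jw_j$ changes by a factor between $e^{-2K\zeta n}$ and $e^{2K\zeta n}$. In the coordinates $(j_i,l_i,t_i,t_i')_{i=1}^n$ the density of $\Lambda$ is $x^{2n}\prod_jw_j$, and the ordered times $t_i'$ range over a set of volume at most $\beta^n/n!$. Let $Z_n$ be the weight of the configurations with $n$ links. We obtain
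$$
\frac{|\Lambda|}2\le e^{C\zeta N}\sum_{n\ge0}\frac1{n!}\left(\frac{\beta Nx^2}g\right)^nZ_n\le e^{C\zeta N+\beta Nx^2/g}Z.
$$
Combine this with \eqref{eq_mass}, let $\zeta\searrow0$ and use $\sup_{x>0}\Psi(x)=\Psi_*$.
\end{proof}

\subsection{The upper bound}

Take $\delta>0$ with $\beta/\delta\in\N$ and call $[0,\delta)$ the \emph{window}. Let $k^+(\o)$, $k^-(\o)$ be the numbers of up and down flips of $\o$ in the window. A family $(F_j)_{j=0}^N$ of real functions of paths, possibly depending on $L$, is called \emph{simple} if the following hold.
\begin{itemize}
\item For $j\ge1$, $F_j(\o)$ depends only on $s(0),k^+(\o),k^-(\o)$, and $|F_j(\o)|\le1+|\o|$.
\item $F_0=f^+k^++f^-k^-$ with constants $f^\pm\in[-1,1]$.
\end{itemize}
Set $D_j^\la(r):=\int e^{\la F_j}d\Lambda_j^r$. In particular,
\begin{align}\label{eq_D0}
\frac1N\log D_0^\la(r)=\frac\g g\int_0^\beta r(t)\left(e^{\la f^+1_{t<\delta}}+e^{\la f^-1_{t<\delta}}\right)dt.
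\end{align}
Take $M\in(\beta/\delta)\N$ and divide $[0,\beta)$ into $M$ \emph{blocks} of length $\eps:=\beta/M$. In the rest of this section $r$ denotes a non-negative function with a constant value $r_\alpha$ on the $\alpha$-th block.

\begin{lemma}\label{lem_domination}
There are constants $R,C_0$, depending only on $E,U,\beta,\theta,\g$, such that for any simple family, $\la\in[-1,1]$ and $\la'\in[0,1]$,
$$
Z\,\E\big[e^{\la'n+\la\sum_jF_j(\o_j)}\big]\le C_MN^M\exp\Big(N\max\Big\{\Psi_*-1,\ \sup_{\|r\|\le R}\Psi_L(r)\Big\}\Big).
$$
Here $C_M$ is independent of $L$ and
$$
\Psi_L(r):=-\frac{e^{-\la'}}g\|r\|^2+\frac1N\log D_0^\la(r)+\frac1N\sum_{j=1}^N\log(D_j^\la(r)+C_0\eps).
$$
\end{lemma}
\begin{proof}
The factor $e^{\la'n}$ changes the weight of a link to $g'/N$, where $g':=ge^{\la'}$. The \emph{type} $\kappa$ of a path consists of the numbers $k_\alpha^\pm$ of up and down flips in each block and, for $j\ge1$, of $s(0)$. The function $F_j$ depends only on the type. Let $\bar w_j(\kappa)$ be the supremum of $w_j$ over the paths of type $\kappa$.

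Fix types $\kappa_0,\cdots,\kappa_N$ arising from a configuration, with flip numbers $k_{j\alpha}^\pm$. The $\alpha$-th block contains $m_\alpha=\sum_jk_{j\alpha}^+=\sum_jk_{j\alpha}^-$ links. Their times have volume $\eps^{m_\alpha}/m_\alpha!$, and their labels can be chosen in at most $m_\alpha!^2/\prod_j(k_{j\alpha}^+!k_{j\alpha}^-!)$ ways. So these configurations have total weight at most
$$
\prod_{\alpha=1}^Mm_\alpha!\left(\frac{g'\eps}N\right)^{m_\alpha}\prod_{j=0}^N\frac{\bar w_j(\kappa_j)}{\prod_\alpha k_{j\alpha}^+!k_{j\alpha}^-!}.
$$
Now use the identity
$$
m!\left(\frac{g'\eps}N\right)^m=\frac{N\eps}{g'}\int_0^\infty d(r_\alpha^2)\,e^{-N\eps r_\alpha^2/g'}(\eps r_\alpha)^{2m}
$$
and sum over all types, dropping the constraints $\sum_jk_{j\alpha}^+=\sum_jk_{j\alpha}^-$. The left-hand side of the claimed inequality is at most
\begin{align}\label{eq_mixture}
\left(\frac{N\eps}{g'}\right)^M\int\prod_\alpha d(r_\alpha^2)\,e^{-N\|r\|^2/g'}\prod_{j=0}^N\tilde D_j(r),
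\end{align}
where
$$
\tilde D_j(r):=\sum_\kappa e^{\la F_j(\kappa)}\bar w_j(\kappa)\prod_\alpha\frac{(\eps r_\alpha)^{k_\alpha^++k_\alpha^-}}{k_\alpha^+!k_\alpha^-!}.
$$

Clearly $\tilde D_0=D_0^\la$. Let $j\ge1$ and put $k_\alpha:=k_\alpha^++k_\alpha^-$. The paths of a given type fill a set of volume $\prod_\alpha\eps^{k_\alpha}/k_\alpha!$. Two of them agree on the blocks without flips, so $\bar w_j\le e^{2K\eps|\o|}w_j(\o)$. Thus
$$
\tilde D_j(r)\le\int e^{\la F_j}e^{2K\eps|\o|}\prod_\alpha\binom{k_\alpha}{k_\alpha^+}d\Lambda_j^r.
$$
The product of binomial coefficients is at most $2^{|\o|}$, and it equals $1$ unless some block contains two flips. By \eqref{eq_poisson} and $\sum_\alpha(\eps r_\alpha)^2=\eps\|r\|^2$,
$$
\tilde D_j(r)\le Ce^{C\|r\|},\qquad\tilde D_j(r)\le D_j^\la(r)+C\eps e^{C\|r\|}.
$$
By the first bound and \eqref{eq_D0} we can choose $R$ so that for $\|r\|>R$ the integrand of \eqref{eq_mixture} is at most $e^{N(\Psi_*-1-\|r\|^2/(2g'))}$. For $\|r\|\le R$ the second bound shows that the integrand is at most $e^{N\Psi_L(r)}$, with a suitable $C_0$.
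\end{proof}

For $\eta,x,\tau\ge0$ define
$$
\Phi_\eta(x,\tau):=-\frac\beta g(x^2-2\g x)+\int d\nu(e)\log\Big(\eta+2c+2\cosh\big((\beta\sqrt{e^2+x^2}-\tau)_+\big)\Big).
$$
For $\eta>0$ this function is continuous, and it decreases to $\Phi_0$ as $\eta\searrow0$. Hence its maximum over a compact set converges to that of $\Phi_0$. Also $\Phi_0(x,\tau)\le\Psi(x)$.

For $\|r\|\le R$ and $j\ge1$ we have $|D_j^\la(r)-D_j(r)|\le C|\la|$. The empirical measure of the $\te_j$ converges weakly to $\nu$. Thus Lemma \ref{lem_single}, \eqref{eq_D0} and $\int r\le\beta x(r)$ give the following. For any $\eta>0$, if $|\la|$ and $\eps$ are sufficiently small and $L$ is sufficiently large, then
\begin{align}\label{eq_Phi}
\Psi_L(r)\le\Phi_\eta(x(r),\tau(r))+\frac\beta g(1-e^{-\la'})x(r)^2+\eta,\quad(\forall r\text{ with }\|r\|\le R).
\end{align}

\begin{proposition}\label{prop_pressure}
We have $\lim_{L\to\infty}N^{-1}\log Z=\Psi_*$. If $\D_\g=0$, then $n/N\Rightarrow0$.
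\end{proposition}
\begin{proof}
Apply Lemma \ref{lem_domination} and \eqref{eq_Phi} with $\la=0$, and let $\eta\searrow0$. This gives
\begin{align}\label{eq_tilt}
\limsup_{L\to\infty}\frac1N\log(Z\,\E e^{\la'n})\le\max_{x\ge0}\left(\Psi(x)+\frac\beta g(1-e^{-\la'})x^2\right).
\end{align}
The case $\la'=0$ and Lemma \ref{lem_lower} prove the first claim.

Let $\D_\g=0$. As $\la'\searrow0$, the maximum points on the right-hand side of \eqref{eq_tilt} stay bounded. They tend to $0$ by the uniqueness in Lemma \ref{lem_gap}. So the right-hand side is $\Psi_*+o(\la')$. Given $\zeta>0$, we can therefore choose $\la'>0$ with $\E e^{\la'n}\le e^{\la'\zeta N}$ for large $L$. Then $\P(n/N\ge\zeta+t)\le e^{-\la'Nt}$ for all $t\ge0$, which implies the second claim.
\end{proof}

\subsection{The law of large numbers}

When $\D_\g>0$, let $\E_j$ be the expectation with respect to $\Lambda_j^{\D_\g}/D_j(\D_\g)$.

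\begin{proposition}\label{prop_LLN}
If $\D_\g>0$, then for any simple family
$$\frac1N\sum_{j=0}^N(F_j(\o_j)-\E_jF_j)\Rightarrow0.$$
\end{proposition}
\begin{proof}
Set $\bar F:=N^{-1}\sum_j\E_jF_j$, so that $|\bar F|\le C$. Fix a small $\zeta>0$. We estimate $\Psi_L(r)$ for $\la'=0$ and $\|r\|\le R$.

First consider those $r$ with $\|r-\D_\g\|\ge\zeta$. The corresponding points $(x(r),\tau(r))$ lie in a compact set which is independent of $M$ and does not contain $(\D_\g,0)$. Since $\D_\g>0$, the function $\Phi_0$ attains the value $\Psi_*$ only at $(\D_\g,0)$. Hence there is $\eta\in(0,1)$ such that $\Phi_\eta\le\Psi_*-2\eta$ on this set. By \eqref{eq_Phi}, $\Psi_L(r)\le\Psi_*-\eta$ for small $|\la|,\eps$ and large $L$.

Next let $\|r-\D_\g\|\le\zeta$. Telescoping the products of $r(t)$ gives
$$
\int(1+|\o|)\,d|\Lambda_j^r-\Lambda_j^{\D_\g}|\le C\zeta\qquad(j\ge1).
$$
In particular $D_j(r)\ge1/C$. By Taylor's formula and \eqref{eq_poisson},
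$$
\log(D_j^\la(r)+C_0\eps)\le\log D_j(r)+\la\E_jF_j+C(|\la|\zeta+\la^2+\eps).
$$
By \eqref{eq_D0} the analogous inequality holds for $\log D_0^\la(r)$, with the error multiplied by $N$. Lemma \ref{lem_single} and \eqref{eq_riemann} now give, uniformly in such $r$,
$$
\Psi_L(r)\le\Psi_*+\la\bar F+C(|\la|\zeta+\la^2+\eps)+o(1).
$$

Choose $|\la|\in(0,\zeta]$ so small that the first estimate applies and $|\la\bar F|\le\eta$. Then choose $\eps\le|\la|\zeta$ sufficiently small. Lemmas \ref{lem_lower} and \ref{lem_domination} yield, for both signs of $\la$ and large $L$,
$$
\E\big[e^{\la\sum_j(F_j-\E_jF_j)}\big]\le e^{C|\la|\zeta N}.
$$
Hence $\P(|N^{-1}\sum_jF_j-\bar F|\ge C\zeta+t)\le2e^{-|\la|Nt}$ for all $t\ge0$. Since $\zeta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Idle levels near the Fermi surface}

If $c=-1$, then $a_j$ can be of order $1/N$, and the variables \eqref{eq_xi} are not uniformly bounded. The next lemma controls them. Set
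$$
Y_1:=\frac1N\sum_{j\text{ idle}}\frac1{a_j},\qquad Y_{1/2}:=\frac1N\sum_{j\text{ idle}}\frac1{\sqrt{a_j}},\qquad Y_{1/2}^\eta:=\frac1N\sum_{j\text{ idle}}\frac{1_{a_j\le\eta^2}}{\sqrt{a_j}},
$$
where only levels $j\ge1$ are counted.

\begin{lemma}\label{lem_idle}
For any $m\in\N$ and $\eta>0$,
$$
\|Y_1\|_m\le C\log(2N),\qquad\|Y_{1/2}\|_m\le C,\qquad\limsup_{L\to\infty}\|Y_{1/2}^\eta\|_m\le C\eta.
$$
\end{lemma}
\begin{proof}
Put $y_j:=1_{j\text{ idle}}/(Na_j)$ and let $k\ge2$. Take $J\subset\{1,\cdots,N\}$ with $\sharp J=k$ and a configuration in which all levels of $J$ are idle. Choose one of the $(k-1)!$ cyclic permutations $\pi$ of $J$, choose arbitrary times $t_j$, and add the links $(j,\pi(j),t_j)$ for $j\in J$. Each level of $J$ receives one flip of each kind, so the result is a configuration. The weight is multiplied by at least $(ge^{-\beta K})^k\prod_{j\in J}(Na_j)^{-1}$.

In the new configuration $J$ is a connected component of the graph on the levels whose edges are the links. The new configuration and $J$ determine the old configuration, $\pi$ and the times. A configuration has at most $N/k$ components with $k$ elements. Integrating over the times, we obtain
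\begin{align}\label{eq_cycle}
k!\sum_{\sharp J=k}\E\prod_{j\in J}y_j\le N\left(\frac{e^{\beta K}}{\beta g}\right)^k.
\end{align}

For numbers $z_j\in[0,z]$, choosing distinct indices one after another shows that $k!\sum_{\sharp J=k}\prod_{j\in J}z_j\ge(\sum_jz_j-kz)_+^k$. Apply this to $z_j=v_jy_j$ with constants $v_j\in[0,v]$. By \eqref{eq_cycle},
$$
\Big\|\sum_jv_jy_j\Big\|_k\le k\max_j\frac{v_j}{Na_j}+\frac{e^{\beta K}}{\beta g}\,vN^{1/k}.
$$
Take $k=\max\{2,m,\lceil\log N\rceil\}$. The three claims follow from \eqref{eq_a} with $v_j=1$, $v_j=\sqrt{a_j}$ and $v_j=\sqrt{a_j}1_{a_j\le\eta^2}$ respectively. In the last two cases the maximum is at most $CN^{-1/2}$.
\end{proof}

\section{Proof of the theorem}\label{sec_proof}

An $L$-dependent array $p=(p_j)_{j=0}^N$ of complex numbers is called \emph{regular} if it is bounded uniformly in $L$, if $p_0$ is independent of $L$, and if $N^{-1}\sum_{j\ge1}p_j\delta_{e_j}$ converges weakly to a complex measure $\nu^p$. In this case $|\nu^p|\le C\nu$, and we set
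$$
\cM(p):=\frac{\g p_0}g+\frac{\D_\g}2\int G_{\D_\g}d\nu^p.
$$
The array $\one=(1,\cdots,1)$ is regular, and $\cM(\one)=\D_\g/g$ by Lemma \ref{lem_gap}.

\subsection{Averages over the window}

Let $n_\delta$ be the number of links in the window. Such a link $(j,l,t)$ is called \emph{isolated} if no non-zero level among $j,l$ has another flip in the window. Let $n_\delta'$ be the number of links in the window that are not isolated. For regular arrays $p,q$ set
$$
\cL(p,q):=\frac1{N\delta}\sum_{\text{links }(j,l,t),\ t<\delta}p_jq_l,\qquad\bar\xi^\s(p):=\frac1N\sum_{j=1}^Np_j\xi_j^\s.
$$

\begin{lemma}\label{lem_window}
The following statements hold.
\begin{enumerate}[(i)]
\item $\cL(p,\one)\Rightarrow\D_\g\cM(p)$ and $\cL(\one,q)\Rightarrow\D_\g\cM(q)$. In particular $n_\delta/(N\delta)\Rightarrow\D_\g^2/g$.
\item $\limsup_{L\to\infty}\|n_\delta'/N\|_m\le C\delta^2$ for any $m\in\N$.
\item $\bar\xi^\s(p)\Rightarrow\int\cN^\s_{\D_\g}d\nu^p$.
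\item $\limsup_{L\to\infty}\|\cL(p,q)-g\cM(p)\cM(q)\|_2\le C\sqrt\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\D_\g=0$, then $\g=0$ and $\cM(p)=0$, so (i), (ii), (iv) follow from $n/N\Rightarrow0$. We assume $\D_\g>0$ when proving these three claims. By linearity Proposition \ref{prop_LLN} extends to complex multiples and sums of simple families.

(i): Use $F_j=p_jk^+$ and $F_j=q_jk^-$. We have $\E_0k^\pm=\delta\D_\g N\g/g$. For $j\ge1$, rotation invariance and Lemma \ref{lem_single} give, uniformly in $j$,
$$
\E_jk^\pm=\frac\delta{2\beta}\E_j|\o|=\frac\delta{2\beta}\,x\frac d{dx}\log D_j(x)\Big|_{x=\D_\g}=\frac{\delta\D_\g^2}2G_{\D_\g}(e_j)+o(1).
$$

(ii): Take $F_0=0$ and $F_j=(k^++k^-)1_{k^++k^-\ge2}$ for $j\ge1$. Then $n_\delta'\le\sum_jF_j$, and $\E_jF_j\le C\delta^2$ by \eqref{eq_poisson}.

(iii): Define $\xi_j^{\s,\eta}$ like $\xi_j^\s$, but with the denominator $a_j$ in \eqref{eq_xi} replaced by $\max\{a_j,\eta^2\}$. This variable is bounded uniformly in $j$ and $L$. The replacement changes $\bar\xi^\s(p)$ by at most $CY_{1/2}^\eta$. By Lemma \ref{lem_idle} it suffices to treat the modified average and then let $\eta\searrow0$.

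Suppose that $\D_\g>0$. Then Proposition \ref{prop_LLN} applies to $p_j\xi_j^{\s,\eta}$. Moreover, $|\E_j(\xi_j^{\s,\eta}-\xi_j^\s)|\le C\eta/D_j(\D_\g)\le C\eta$. The Dyson series on one factor $\C^4$ gives
$$
\E_j\xi_j^\s=\frac{\Tr_{\C^4}\big(e^{-\beta(\sh_j+i\theta(\sn_{j\ua}-\sn_{j\da})/2-\D_\g(B_j+B_j^*))}\sn_{j\s}\big)}{D_j(\D_\g)}=\cN^\s_{\D_\g}(e_j)+o(1)
$$
uniformly in $j$. This proves the claim in this case.

Suppose that $\D_\g=0$. At most $2n$ levels are not idle and $n/N\Rightarrow0$. Hence
$$
\frac1N\sum_{j=1}^Np_j\xi_j^{\s,\eta}\Rightarrow\int d\nu^p(e)\frac{e^{-\beta e}+e^{\mp i\beta\theta/2}}{\max\{2c+2\cosh(\beta e),\eta^2\}}.
$$
The integrand is dominated by the integrable function $|\cN_0^\s|$. It converges to $\cN_0^\s$ almost everywhere as $\eta\searrow0$.

(iv): For links $\sv=(j,l,t)$ and $\sv'=(j',l',t')$ put $f(\sv,\sv'):=p_j(q_l-q_{l'})$. Then
$$
\Xi:=\cL(p,q)\cL(\one,\one)-\cL(p,\one)\cL(\one,q)=\frac1{(N\delta)^2}\sum_{\sv,\sv'}f(\sv,\sv'),
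$$
where the links run over the window. Write $|\Xi|^2$ as a sum over quadruples $(\sv,\sv',\sv'',\sv''')$. At most $Cn_\delta^3(1+n_\delta')$ quadruples contain a repeated or a non-isolated link. By (i) and (ii) they contribute at most $C\delta+o(1)$ to $\E|\Xi|^2$.

For a quadruple of distinct isolated links, replace $\sv,\sv'$ by $(j,l',t)$, $(j',l,t')$. This only moves the down flips of $l$ and $l'$ within the window. By isolation the new labels belong to $\cA$, the result is a configuration, and the four links remain isolated. The map is an involution on configurations with a marked quadruple and preserves Lebesgue measure. It changes the weight by a factor between $e^{-4K\delta}$ and $e^{4K\delta}$, and it reverses the sign of $f(\sv,\sv')\overline{f(\sv'',\sv''')}$. So these quadruples contribute at most $C\delta\,\E(n_\delta/(N\delta))^4$.

Thus $\limsup\E|\Xi|^2\le C\delta$. Since $|\cL(p,q)|\le C\cL(\one,\one)$ and $\cL(\one,\one)\Rightarrow\D_\g^2/g>0$, the claim follows from (i).
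\end{proof}

\subsection{Removal of the inserted links}

\begin{lemma}\label{lem_insertion}
Let $k\ge1$ and let $\Theta\ge0$ be a function of the set of idle levels.
\begin{enumerate}[(i)]
\item $\hE_k[\Theta]\le e^{4Kk\delta}\delta^{-k}\E[n_\delta^k\Theta]$.
\item Let $A$ be a function of $k$ labels and of $(s_j(0))_{j=1}^N$ with $|A|\le\Theta$. Under $\hE_k$ evaluate $A$ at the inserted labels. Then
$$
\Big|\hE_k[A]-\delta^{-k}\E\sum_{\sv_1,\cdots,\sv_k}A(\sv_1,\cdots,\sv_k)\Big|\le C\delta^{-k}\E\big[\Theta\,n_\delta^{k-1}(\delta n_\delta+n_\delta'+1)\big],
$$
where $\sv_1,\cdots,\sv_k$ run over the links in the window.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $\mathsf R$ be a tensor product of operators, the $j$-th of which is the identity on the pair space and an arbitrary complex scalar on the singly occupied space. It commutes with $\sh$ and $\sW$. For $0\le t_1\le\cdots\le t_k\le\beta$ put
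$$
\Omega(t):=\Tr\big(\mathsf R\,e^{-(\beta-t_k)(\sh-\sW)}\sW e^{-(t_k-t_{k-1})(\sh-\sW)}\cdots\sW e^{-t_1(\sh-\sW)}\big).
$$
By the Dyson series, $\Omega(t)$ is the total weight of the configurations with $k$ marked links at the prescribed times. In this expansion the idle weights $a_j$ are arbitrary complex numbers, determined by the scalars in $\mathsf R$. Thus $\Omega(t)=\sum_I\Omega_I(t)\prod_{j\in I}a_j$, where $I$ is the set of idle levels and $\Omega_I(t)\ge0$ does not depend on $\mathsf R$.

Differentiation with respect to $t_i$ replaces the $i$-th factor $\sW$ by
$$
[\sh-\sW,\sW]=[\sh,\sW]=\frac gN\sum_{(j,l)\in\cA}2(\te_j-\te_l)B_j^*B_l.
$$
So it multiplies the weight of the $i$-th marked link by $2(\te_j-\te_l)$. This is an identity between polynomials in $a_1,\cdots,a_N$. Comparing coefficients, we get $|\partial_{t_i}\Omega_I|\le4K\Omega_I$. Hence $\Omega_I(0)\le e^{4Kk\delta}\Omega_I(t)$ whenever $t_k\le\delta$.

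Now give the $a_j$ their values \eqref{eq_a}. Multiply by $\Theta(I)\prod_{j\in I}a_j/Z$, sum over $I$ and integrate over $0<t_1<\cdots<t_k<\delta$. The result is
$$
\frac{\delta^k}{k!}\hE_k[\Theta]\le e^{4Kk\delta}\,\E\left[\binom{n_\delta}k\Theta\right].
$$

(ii): Let $\mathcal I$ be the event that all inserted links are isolated, where inserted links are counted as lying in the window. In an ordinary configuration let $\Sigma$ be the set of ordered $k$-tuples of distinct isolated links. Then
\begin{align}\label{eq_Sigma}
0\le n_\delta^k-\sharp\Sigma\le Cn_\delta^{k-1}(n_\delta'+1).
\end{align}
On $\mathcal I$, move the inserted links to arbitrary times in $(0,\delta)^k$. Up to null sets this is a bijection onto the configurations with a marked element of $\Sigma$, and it preserves Lebesgue measure. It leaves the labels and all $s_j(0)$ unchanged. It changes the weight by a factor between $e^{-4Kk\delta}$ and $e^{4Kk\delta}$. Therefore
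\begin{align}\label{eq_good}
\Big|\hE_k[A1_{\mathcal I}]-\delta^{-k}\E\sum_\Sigma A\Big|\le C\delta^{1-k}\E[\Theta n_\delta^k].
\end{align}
Apply \eqref{eq_good} with $A=\Theta$ and compare with (i). By \eqref{eq_Sigma},
$$
\hE_k[\Theta1_{\mathcal I^c}]\le C\delta^{-k}\E\big[\Theta\,n_\delta^{k-1}(\delta n_\delta+n_\delta'+1)\big].
$$
Together with \eqref{eq_Sigma} and \eqref{eq_good} this proves the claim.
\end{proof}

\begin{proposition}\label{prop_factorization}
Let $k,m\ge0$ and let $p^i,q^i,z^i$ be regular arrays. Let $\sum^*$ denote the sum over $j_i,l_i\in\{0,\cdots,N\}$ and $h_i\in\{1,\cdots,N\}$ such that all non-zero indices are distinct. Set
$$
S_L:=\frac1{N^{2k+m}}\sum\nolimits^*\Big\<\prod_{i=1}^kp^i_{j_i}q^i_{l_i}B^*_{j_i}B_{l_i}\prod_{i=1}^mz^i_{h_i}\sn_{h_i\s_i}\Big\>_{L,\g}.
$$
Then
$$
\lim_{L\to\infty}S_L=\prod_{i=1}^k\cM(p^i)\cM(q^i)\prod_{i=1}^m\int\cN^{\s_i}_{\D_\g}d\nu^{z^i}.
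$$
If one or more of the factors $\sn_{h_i\s_i}$ are replaced by $N^{-1}\sn_{h_i\ua}\sn_{h_i\da}$, then $S_L\to0$ for any bounded arrays.
\end{proposition}
\begin{proof}
Set $\Theta:=C(1+Y_{1/2})^m$ with a sufficiently large $C$. We will use the following bound. If $\Theta'\ge0$ is a function of the set of idle levels, then Lemma \ref{lem_insertion} (i) and Lemma \ref{lem_window} (i) with $\delta=\beta$ give
\begin{align}\label{eq_apriori}
N^{-k}\hE_k[\Theta']\le C\|\Theta'\|_2.
\end{align}

Express $S_L$ by \eqref{eq_obs}. By \eqref{eq_a} and \eqref{eq_xibound}, $|\xi_h^\s|\le CN^{1/2}$. Dropping the restrictions on the indices $h_i$ therefore changes their normalized sum by at most $CN^{-1/2}\Theta$. By \eqref{eq_apriori} and Lemma \ref{lem_idle},
$$
S_L=(gN)^{-k}\hE_k[A]+o(1),\qquad A:=1_{\text{non-zero }j_i,l_i\text{ are distinct}}\prod_{i=1}^kp^i_{j_i}q^i_{l_i}\prod_{i=1}^m\bar\xi^{\s_i}(z^i).
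$$
Here $|A|\le\Theta$. If $k=0$, Lemma \ref{lem_window} (iii) finishes the proof. For $k\ge1$ apply Lemma \ref{lem_insertion} (ii). The indicator in $A$ equals $1$ on $\Sigma$, so by \eqref{eq_Sigma} it can be removed at the cost of an error of the same form. H\"older's inequality, Lemma \ref{lem_idle} and Lemma \ref{lem_window} (i), (ii) give
$$
\limsup_{L\to\infty}\Big|S_L-g^{-k}\E\Big[\prod_{i=1}^k\cL(p^i,q^i)\prod_{i=1}^m\bar\xi^{\s_i}(z^i)\Big]\Big|\le C\delta.
$$
The upper limit of every moment of each factor is bounded independently of $\delta$. By Lemma \ref{lem_window} (iii), (iv) and the Cauchy--Schwarz inequality, we can replace the factors one at a time by $g\cM(p^i)\cM(q^i)$ and $\int\cN^{\s_i}_{\D_\g}d\nu^{z^i}$. The total error is at most $C\sqrt\delta+o(1)$. Letting $\delta\searrow0$ proves the first claim.

Suppose that $m'\ge1$ factors are replaced. By \eqref{eq_obs} and \eqref{eq_xibound},
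$$
|S_L|\le CN^{-k}\hE_k\left[(1+Y_{1/2})^{m-m'}\left(\frac{1+Y_1}N\right)^{m'}\right].
$$
This tends to $0$ by \eqref{eq_apriori} and Lemma \ref{lem_idle}.
\end{proof}

\subsection{Completion of the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The claim (i) is contained in Lemma \ref{lem_Z}. By the same lemma, \eqref{eq_riemann} and Proposition \ref{prop_pressure}, the limit in (ii) equals
$$
b\int e\,d\nu(e)+\frac{b\g^2}g-\frac b\beta\Psi(\D_\g),
$$
which is the stated expression.

Let us prove (iii). The last statement follows from conservation of the particle number. In the other cases substitute
$$
\psi^*_{X\ua}=\sum_{j=1}^N\overline{u_j(X)}\varphi^*_{j\ua},\qquad\psi^*_{X\da}=\sum_{j=1}^Nu_j(X)\varphi^*_{j\da}
$$
and their adjoints into $\cO$. Classify the terms by the partition of the factors of $\cO$ into groups with a common level. Each $\sn_{j\ua}-\sn_{j\da}$ commutes with $\sH+i\theta\sS_z+\sF$. So a term has zero expectation unless every group commutes with the operator $\sn_{j\ua}-\sn_{j\da}$ of its level. Up to sign, the only non-zero normal ordered monomials on one level with this property are
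$$
\sn_{j\ua},\quad\sn_{j\da},\quad B_j,\quad B_j^*,\quad\sn_{j\ua}\sn_{j\da}.
$$

A group of four factors carries a coefficient of size at most $CN^{-2}$. A group of two factors, located at $X$ and $Y$, carries the coefficient $p_j/N$, where $p_j$ is $Nu_j(X)\overline{u_j(Y)}$ or its complex conjugate. Put $p_0:=0$. By \eqref{eq_riemann} and the symmetry of $\widehat f$, the array $p$ is regular and $\int fd\nu^p=\widehat f(X,Y)$. This identity extends from continuous to $\nu$-integrable $f$, since both sides are given by measures dominated by $C\nu$.

If $\g=0$, each term contains equally many factors $B_j^*$ and $B_l$, by the assumption on $\cO$. If $\g>0$, we complete each unmatched factor to a product $B_j^*B_0$ or $B_0^*B_l$ by inserting $1=N^{-1}\sum_lq_lB_l$ or its adjoint, with $q=(g/\g,0,\cdots,0)$. Note that $\cM(q)=1$. Hence Proposition \ref{prop_factorization} applies to every partition.

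A partition containing a group of four contributes zero in the limit. A partition into pairs comes with the sign of the pairing. In the limit each pair $\sn_{j\s}$ gives $\widehat{\cN^\s_{\D_\g}}(X,Y)$. Each pair $\varphi^*_{j\ua}\varphi^*_{j\da}=-B_j^*$ or $\varphi_{j\da}\varphi_{j\ua}=-B_j$ gives $-\cM(p)=-\frac{\D_\g}2\widehat{G_{\D_\g}}(X,Y)$. Summing over the pairings, we obtain $\cQ_\g(\cO)$.

By (iii), both inner limits in (iv) equal $-\frac{\D_\g}2\widehat{G_{\D_\g}}(X,X)$. As $\g\searrow0$ we have $\D_\g\searrow\D$, and $G_{\D_\g}\le G_\D\in L^1(\nu)$. So (iv) follows by dominated convergence.

Again by (iii),
$$
\lim_{L\to\infty}\<\psi^*_{X\ua}\psi^*_{X\da}\psi_{Y\da}\psi_{Y\ua}\>_{L,0}=\frac{\D^2}4\widehat{G_\D}(X,X)\widehat{G_\D}(Y,Y)+\widehat{\cN_\D^\ua}(X,Y)\widehat{\cN_\D^\da}(X,Y).
$$
Since $\bk\mapsto\cN_\D^\s(E(\bk))$ is integrable, the last term vanishes as $\|\bx-\by\|\to\infty$ by the Riemann--Lebesgue lemma. Finally,
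$$
\frac1{L^{2d}}\sum_{X,Y}\psi^*_{X\ua}\psi^*_{X\da}\psi_{Y\da}\psi_{Y\ua}=\frac{b^2}{N^2}\sum_{\substack{j,l\ge1\\j\ne l}}B_j^*B_l+\frac{b^2}{N^2}\sum_{j=1}^N\sn_{j\ua}\sn_{j\da}.
$$
By Proposition \ref{prop_factorization}, the expectation of the right-hand side at $\g=0$ converges to $b^2\cM(\one)^2=\D^2/U^2$. This proves (v).
\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{lll}
Notation & Description & Reference\\\hline
$g$, $c$ & $b|U|$, $\cos(\beta\theta/2)$ & Subsection 1.2\\
$\nu$, $\Psi$, $\D_\g$ & density of states, potential, its maximum point & Subsection 1.2\\
$N$, $\Psi_*$ & $bL^d$, $\Psi(\D_\g)$ & Section 2\\
$B_j$, $a_j$ & pair operator, weight of an idle level & Subsection 2.1\\
$Z$, $n$ & total weight, number of links & Subsection 2.2\\
$\E$, $\hE_k$ & integrals with no and with $k$ inserted links & Subsection 2.2\\
$\Rightarrow$ & convergence in every $L^m(\P)$ & Subsection 2.2\\
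$\Lambda_j^r$, $D_j(r)$ & single-level measure and its mass & Subsection 2.3\\
$\delta$, $\eps$ & lengths of the window and of a block & Subsection 3.2\\
$n_\delta$, $n_\delta'$ & numbers of all, of non-isolated links in the window & Subsection 4.1
\end{tabular}
\end{center}

\end{document}
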